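\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the decay estimates]{Multivariate Igusa theory:\\
A short proof of the decay estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cluckers proved that the $p$-adic exponential integral
\[
\int_{K^n}\phi(x)\psi(y\cdot f(x))|dx|
\]
decays like a negative power of $|y|$ when $\phi$ is an integrable
constructible function and $f$ is a subanalytic map which is submersive
almost everywhere on the support of $\phi$. We give a short proof of
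this theorem. For large $|y|$, one translation shows that the integral
over a small ball vanishes. The threshold for this is a subanalytic
function of the point, and a count of maximal balls shows that every
such function has a finite exponential moment. We use neither
subanalytic cell decomposition nor the stability of constructible
functions under integration.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ with valuation ring $R$, and let
$\psi$ be a nontrivial additive character of $K$. To restricted power
series $f_1,\ldots,f_r$ in $n$ variables over $K$ one attaches
\[
E_f(y)=\int_{R^n}\psi(y\cdot f(x))|dx|,\qquad y\in K^r,
\]
which is a normalized exponential sum over a finite quotient of $R^n$.
The following estimate is due to Cluckers \cite{Cexp}.

\begin{theorem}\label{thm:A}
Suppose that $f(R^n)$ contains a nonempty open subset of $K^r$. Then
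$E_f(y)\ll\min\{|y|^\alpha,1\}$ for some $\alpha<0$.
\end{theorem}

The problem goes back to Igusa \cite{Igusa}, who treated one homogeneous
polynomial by resolution of singularities. Lichtin \cite{Lichtin}
treated pairs of polynomials. For any number of polynomials, the
estimate is deduced in \cite[Section 6]{Cexp} from a bound of Chubarikov
\cite{Chuba}. A later approach to analytic phases on compact domains is
the van der Corput lemma of \cite{CCorput}.

\subsection{}
The main theorem of \cite{Cexp} allows singular phases, and amplitudes
which are unbounded and have unbounded support. Put
\[
E_{\phi,f}(y)=\int_{K^n}\phi(x)\psi(y\cdot f(x))|dx|.
\]
We prove it in the following form; the terms are defined in
Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $f:K^n\to K^r$ be subanalytic and let $\phi\in\cC(K^n)$ be
integrable. Suppose that the Jacobian matrix $Df(x)$ has rank $r$ for
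almost every $x$ with $\phi(x)\neq0$. Then, for some $\alpha<0$,
\[
E_{\phi,f}(y)\ll\min\{|y|^\alpha,1\}.
\]
\end{theorem}

In \cite[Theorems 1.3 and 5.1]{Cexp} it is assumed that $f$ sends almost
every point of the support of $\phi$ to a regular value, which implies
our hypothesis. When $f$ is the identity, Theorem~\ref{thm:main} is the
estimate for Fourier transforms in \cite[Theorems 1.2 and 4.1]{Cexp}.

\subsection{}
The proof in \cite{Cexp} has two stages. First, the image of $\phi|dx|$
under $f$ is shown to have a constructible density. This takes a
piecewise change of variables and an almost-everywhere version of the
integration theorem of \cite{Ccell}. Second, cell decomposition in all
the variables splits that density into prepared terms, each integrable
and of constant sign. Their Fourier transforms are bounded by integrals
to which the integration theorem is applied again. The real analogue, by
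Cluckers and Miller \cite{CM}, also rests on a preparation theorem and
on stability under integration. Glazer and Hendel
\cite[Theorem 5.2]{GH1} obtain decay uniformly in the local field by
means of motivic integration.

\subsection{}
We work directly on $K^n$, and we neither change variables nor prepare
$f$ or $\phi$. Almost every $x$ with $\phi(x)\ne0$ lies in a ball over
which the integral vanishes, for a simple reason, once $|y|$ reaches a
threshold $q^{\tau(x)}$. Hence
\[
|E_{\phi,f}(y)|\leq |y|^{-\eps}\int|\phi(x)|\,q^{\eps\tau(x)}|dx|.
\]
There is no need to compute $\tau$. It is subanalytic by its very
definition, and this alone makes the last integral finite for small
$\eps>0$ (Proposition~\ref{prop:moment}). To prove finiteness we only
need volumes up to a constant factor, and these are obtained by sorting
points by the radius of a maximal ball, one coordinate at a time.

From subanalytic geometry we quote only the three structural facts in
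Proposition~\ref{prop:basic}, none of which concerns integrals or
characters. The first two are already inputs to the proof of cell
decomposition in \cite{Ccell}, and the third is deduced from the second
in \cite{CPres}. The proof of Theorem~\ref{thm:main} ends with the first
paragraph of Section~\ref{sec:decay}. The remainder of the paper
consists of complements.

\subsection{}
Several ideas come from earlier work. Discarding a region which depends
on $y$ and estimating the rest trivially is the strategy of \cite{Cexp}
and \cite{CM}, and the tail estimates there are the counterparts of
Proposition~\ref{prop:moment}. Vanishing on small balls is the $p$-adic
principle of nonstationary phase; see Heifetz \cite{Heifetz}, and
Raibaut \cite{Raibaut} for a version with definable bounds. The passage
from integrals to sums over Presburger sets is due to Denef
\cite{Denef}. Glazer and Hendel \cite{GH2} use the openness of
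convergence of such sums to show that integrable motivic functions lie
in $L^{1+\eps}$. Maximal balls are a standard tool in $P$-minimal
fields, see for instance \cite{CKL,CCKL}. What is specific to the
present proof is the combination of the implicit threshold $\tau$ with
the rough volume count of Lemma~\ref{lem:volume}, which together replace
both stages described above.

\subsection{Notation and terminology}\label{sec:notation}
Let $\pi$ be a uniformizer of $R$, $v$ the valuation with $v(\pi)=1$,
and $q$ the size of the residue field. The norm $|x|=q^{-v(x)}$ is
extended to an algebraic closure $\overline K$, and $K^n$ carries the
maximum norm. A ball of radius $q^{-j}$ is a set $a+\pi^jR^n$. The Haar
measure giving $R^n$ mass one is written $|dx|$ or $\mu$. By $g\ll h$ we
mean that $|g|\le Ch$ for a constant $C$, and $\N$ contains $0$. After
rescaling $y$, we may and do assume that $\psi$ is trivial on $R$ but
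not on $\pi^{-1}R$.

A power series is \emph{restricted} if it converges on $R^n$. We view it
as a function on $K^n$ which vanishes off $R^n$. A subset of $K^n$ is
\emph{subanalytic} if it is first-order definable, with parameters, in
the field $K$ equipped with these functions. A subset of
$K^n\times\Z^k$ is subanalytic if its inverse image under $v$ in
$K^n\times(K^\times)^k$ is. Functions are subanalytic if their graphs
are, and a subanalytic family consists of the fibers of a subanalytic
set. Thus anything defined from subanalytic data by a first-order
formula, with quantifiers over $K$ and $\Z$, is subanalytic.

The $\Q$-algebra $\cC(K^n)$ of \emph{constructible functions} is
generated by the functions $|h|$ and $v(h)$, where $h:K^n\to K^\times$
is subanalytic. So each $\phi\in\cC(K^n)$ has the form
\begin{equation}\label{eq:phi}
\phi=Q\circ\nu,\qquad \nu=(v(h_1),\ldots,v(h_k)):K^n\to\Z^k,
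\end{equation}
where $Q$ is an \emph{exponential polynomial}, that is, a finite linear
combination of functions
$m\mapsto m_1^{e_1}\cdots m_k^{e_k}q^{\lambda\cdot m}$ with $e\in\N^k$
and $\lambda\in\Z^k$. Let $P_e$ be the group of $e$-th powers in
$K^\times$.

\begin{proposition}\label{prop:basic}\leavevmode
\begin{enumerate}
\item[(i)] \textup{(\cite[(3.29)]{DvdD})} Subanalytic sets are Borel,
and a subanalytic function $K^n\to K$ is analytic in a neighborhood of
almost every point.
\item[(ii)] \textup{($P$-minimality, \cite{vdDHM})} For each subanalytic
family of subsets of $K$ there is an $N$ such that every member is a
Boolean combination of at most $N$ sets $\{t\mid g(t)\in P_e\}$, with
$g\in K[t]$, $\deg g\le N$ and $1\le e\le N$.
\item[(iii)] \textup{(\cite[Theorem 6]{CPres}, \cite{GS})} A subanalytic
subset of $\Z^k$ is a Presburger set. It is therefore a finite union of
sets $a+\N b_1+\cdots+\N b_d$, with $d\geq0$, $a\in\Z^k$ and
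$b_1,\ldots,b_d\in\Z^k\setminus\{0\}$.
\end{enumerate}
\end{proposition}

For the passage from $\Q_p$ to its finite extensions in these results,
see \cite[(3.31)]{DvdD} and the introduction of \cite{Ccell}.

\section{Maximal balls and $p$-adic integration}\label{sec:balls}

For $Z\subset K^\times$ and $j\in\Z$, let $Z(j)$ be the union of the
maximal balls of $Z$ which have radius $q^{-j}$:
\[
Z(j)=\{t\mid t+\pi^jR\subset Z,\ \ t+\pi^{j-1}R\not\subset Z\}.
\]

\begin{lemma}\label{lem:one}
Let $Z$ run through a subanalytic family of subsets of $K^\times$. The
sets $Z(j)$ partition $Z$ up to finitely many points, and each nonempty
$Z(j)$ satisfies $q^{-j}\le\mu(Z(j))\le Cq^{-j}$, with $C$ depending
only on the family.
\end{lemma}

\begin{proof}
Describe $Z$ as in Proposition~\ref{prop:basic}(ii), and let
$\Theta\subset\overline K$ be the set of roots of the nonzero
polynomials $g$ which occur. It has at most $N^2$ elements. By Hensel's
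lemma there is a $\delta\in(0,1)$ such that every $u\in K$ with
$|u-1|<\delta$ lies in $P_e$ for all $e\le N$. Suppose that $t,t'\in K$
satisfy $|t'-t|<\delta|t-\theta|$ for all $\theta\in\Theta$. Factoring
each nonzero $g$ gives $|g(t')/g(t)-1|<\delta$, so $t\in Z$ if and only
if $t'\in Z$.

Each point of $Z\setminus\Theta$ is thus interior to $Z$, and since
$Z\ne K$ it lies in exactly one $Z(j)$. If $t\in Z(j)$, there is a
$t'\notin Z$ with $|t'-t|\le q^{1-j}$, so $|t-\theta|\le q^{1-j}/\delta$
for some $\theta\in\Theta$. Hence $Z(j)$ is covered by $N^2$ sets of
diameter at most $q^{1-j}/\delta$, which gives the upper bound. The
lower bound holds because $Z(j)$ is a union of balls of radius $q^{-j}$.
\end{proof}

\begin{lemma}\label{lem:volume}
Let $(X_m)_{m\in\Z^k}$ be a subanalytic family of subsets of
$(K^\times)^n$. There are a constant $C$ and a subanalytic family
$(X_{m,j})_{m\in\Z^k,\,j\in\Z^n}$ such that, for each $m$, the sets
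$X_{m,j}$ partition $X_m$ up to a null set, and each nonempty $X_{m,j}$
satisfies
\[
q^{-j_1-\cdots-j_n}\le\mu(X_{m,j})\le Cq^{-j_1-\cdots-j_n}.
\]
\end{lemma}

\begin{proof}
For $n=1$ this is Lemma~\ref{lem:one}. For $n>1$, let
$Y_{m,i}\subset X_m$ be obtained by replacing each fiber $Z$ of $X_m$
over $K^{n-1}$ by $Z(i)$. These sets form a subanalytic family, and by
Lemma~\ref{lem:one} they partition $X_m$ up to a null set. Apply the
induction hypothesis to the family of their projections
$Y'_{m,i}\subset(K^\times)^{n-1}$, to get sets $Y'_{m,i,j'}$ with
$j'\in\Z^{n-1}$. Let $X_{m,(j',i)}$ be the part of $Y_{m,i}$ lying over
$Y'_{m,i,j'}$. Its fiber over any point of $Y'_{m,i,j'}$ is a nonempty
set $Z(i)$, so Lemma~\ref{lem:one} and Fubini's theorem give the bounds.
\end{proof}

\begin{proposition}\label{prop:moment}
Let $\phi\in\cC(K^n)$ be integrable, and let $U\subset K^n$ and
$\tau:U\to\Z$ be subanalytic. Then, for some $\eps>0$,
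\[
\int_U|\phi(x)|\,q^{\eps\tau(x)}|dx|<\infty.
\]
\end{proposition}

\begin{proof}
Write $\phi=Q\circ\nu$ as in \eqref{eq:phi}. Apply
Lemma~\ref{lem:volume} to the sets
\[
X_{i,m}=\{x\in U\cap(K^\times)^n\mid \tau(x)=i,\ \nu(x)=m\},
\]
and let $S\subset\Z^{1+k+n}$ be the subanalytic set of those $(i,m,j)$
for which $X_{i,m,j}$ is nonempty. For every $\eps\ge0$, the integral
lies between $T(\eps)$ and $C\,T(\eps)$, where
\[
T(\eps)=\sum_{(i,m,j)\in S}|Q(m)|\,q^{-j_1-\cdots-j_n}\,q^{\eps i}.
\]
In particular $T(0)<\infty$. By Proposition~\ref{prop:basic}(iii), it
suffices to show that the sum over a subset
$a+\N b_1+\cdots+\N b_d$ of $S$, with all $b_s\neq0$, converges for all
small $\eps>0$. At the point $a+l_1b_1+\cdots+l_db_d$ the summand is
$|H(l)|q^{\eps L(l)}$, where $H$ is an exponential polynomial and $L$ is
an affine function of $l\in\N^d$.

Since $T(0)<\infty$ and $b_1\ne0$, we have $H(l)\to0$ when
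$l_1\to\infty$ with $l_2,\ldots,l_d$ fixed. Collect the terms of $H$ as
\[
H(l)=\sum_{e\in\N,\ \lambda\in\Z}l_1^{\,e}q^{\lambda l_1}
H_{e,\lambda}(l_2,\ldots,l_d).
\]
The sequences $l_1^{\,e}q^{\lambda l_1}$ have distinct orders of growth,
and tend to zero only if $\lambda<0$. So $H_{e,\lambda}$ vanishes on
$\N^{d-1}$ whenever $\lambda\geq0$, and we delete these terms. Doing the
same for $l_2,\ldots,l_d$ leaves only terms in which the exponent of $q$
is at most $-l_1-\cdots-l_d$. Thus $H(l)\ll q^{-(l_1+\cdots+l_d)/2}$ on
$\N^d$, and $\sum_l|H(l)|q^{\eps L(l)}$ converges for all small
$\eps>0$.
\end{proof}

\section{Cancellation on small balls}\label{sec:cancel}

Let $f$ and $\phi=Q\circ\nu$ be as in Theorem~\ref{thm:main} and
\eqref{eq:phi}. Fix $c\in K$ with $\psi(c)\neq1$.

\begin{definition}\label{def:good}
Let $y\in K^r$. A ball $B\subset K^n$ of radius at most $1$ is
\emph{$y$-good} if $\nu$ is constant on $B$ and there is a $w\in K^n$
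with $B+w=B$ and
\[
y\cdot\bigl(f(x+w)-f(x)\bigr)\in c+R\qquad\text{for all }x\in B.
\]
Let $G_y$ be the union of the $y$-good balls. Let $\tau(x)$ be the least
$j\in\N$ such that $x\in G_y$ for all $y$ with $|y|\geq q^j$, and let
$U$ be the set of $x$ for which such a $j$ exists.
\end{definition}

A ball is specified by a point of $K^n$ and an integer, so these are
first-order conditions on $f$ and $\nu$. Hence $U$ and $\tau$ are
subanalytic.

\begin{lemma}\label{lem:zero}
For each $y$ one has $\int_{G_y}\phi(x)\psi(y\cdot f(x))|dx|=0$.
\end{lemma}

\begin{proof}
Let $I$ be the integral over a $y$-good ball. The substitution
$x\mapsto x+w$ gives $I=\psi(c)I$, so $I=0$. Any two balls are nested or
disjoint, and good balls have radius at most $1$. Hence $G_y$ is the
disjoint union of the countably many maximal $y$-good balls. Since
$\phi$ is integrable, we may sum over them.
\end{proof}

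\begin{lemma}\label{lem:ae}
Almost every point $a$ with $\phi(a)\ne0$ lies in $U$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:basic}(i) and the hypothesis of
Theorem~\ref{thm:main}, we may assume that $f$ is analytic near $a$,
that $\nu$ is constant near $a$, and that $Df(a)$ has a linear right
inverse $M:K^r\to K^n$. Choose $\kappa>0$ with $|Mz|\le\kappa|z|$ for
all $z$. Expanding $f$ in a power series at $a$, we find a ball
$B\ni a$ of radius at most $1$ on which $\nu$ is constant and
\[
|f(x+w)-f(x)-Df(a)w|\le\frac{|w|}{\kappa|c|}
\qquad\text{whenever }x,\,x+w\in B.
\]
Given $y\neq0$, use a largest coordinate of $y$ to choose $z\in K^r$
with $y\cdot z=c$ and $|z|=|c|/|y|$. Put $w=Mz$, so that
$y\cdot Df(a)w=c$ and $|w|\le\kappa|c|/|y|$. As soon as $\kappa|c|/|y|$
is at most the radius of $B$, we have $B+w=B$ and
\[
\bigl|y\cdot\bigl(f(x+w)-f(x)\bigr)-c\bigr|
\le\frac{|y||w|}{\kappa|c|}\le1\qquad\text{for all }x\in B.
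\]
So $B$ is $y$-good whenever $|y|$ is large enough.
\end{proof}

\section{Decay of exponential integrals}\label{sec:decay}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:moment} to the function $\tau$ of
Definition~\ref{def:good} to get $\eps>0$. On $U\setminus G_y$ we have
$|y|<q^{\tau(x)}$. So for $y\neq0$, Lemmas~\ref{lem:zero} and
\ref{lem:ae} give
\[
|E_{\phi,f}(y)|\le\int_{U\setminus G_y}|\phi(x)||dx|
\le|y|^{-\eps}\int_U|\phi(x)|\,q^{\eps\tau(x)}|dx|\ll|y|^{-\eps}.
\]
Also $E_{\phi,f}(y)\ll1$, because $\phi$ is integrable.
\end{proof}

The rank condition can be relaxed to the hyperplane condition of
\cite{CM}. Cluckers and Miller expected this, and Taghinejad \cite{Tag}
obtained bounds under that condition for analytic phases on $R^n$. We
deduce it by passing to a convolution power, a device used for algebraic
maps in \cite{GH1}.

\begin{cor}\label{cor:hyp}
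Let $f:K^n\to K^r$ be subanalytic and let $\phi\in\cC(K^n)$ be
integrable. Suppose that $\phi$ vanishes almost everywhere on
$f^{-1}(V)$ for each affine hyperplane $V\subset K^r$. Then
$E_{\phi,f}(y)\ll\min\{|y|^\alpha,1\}$ for some $\alpha<0$.
\end{cor}

\begin{proof}
Let $\Omega$ be the union of the balls on which $f$ is given by
convergent power series and $\phi$ is a nonzero constant. By
Proposition~\ref{prop:basic}(i), $\phi$ vanishes almost everywhere off
$\Omega$. For $u\in K^r\setminus\{0\}$, the function $u\cdot f$ is
nonconstant on each of these balls. The zero set of a nonzero power
series is null, so the gradient of $u\cdot f$ is nonzero almost
everywhere on $\Omega$. Thus a given proper subspace of $K^r$ contains
the image of $Df(x)$ only for a null set of $x\in\Omega$. By Fubini's
theorem and induction on $s\le r$, the images of
$Df(x^{(1)}),\ldots,Df(x^{(s)})$ span a space of dimension at least $s$
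almost everywhere on $\Omega^s$. Theorem~\ref{thm:main} therefore
applies on $K^{nr}$ to $F=\sum_{s=1}^rf(x^{(s)})$ and
$\Phi=\prod_{s=1}^r\phi(x^{(s)})$, and $E_{\Phi,F}=(E_{\phi,f})^r$.
\end{proof}

In the situation of Theorem~\ref{thm:A}, each $f^{-1}(V)\cap R^n$ is the
zero set of a nonzero power series. So that theorem is the case of the
corollary in which $\phi$ is the characteristic function of $R^n$. In
the same way, the corollary covers dominant polynomial maps with any
integrable $\phi\in\cC(K^n)$.

\subsection{}
It is asked in \cite[Section 5.1]{Cexp} whether power decay persists for
entire maps $f$ whose image has nonempty interior. It does not. Take
$n=r=1$ and
\[
f(x)=\prod_{j\geq1}(1-\pi^jx)^j,\qquad \phi(x)=\max\{1,|x|\}^{-2}.
\]
Suppose that $E_{\phi,f}(y)\ll|y|^\alpha$, where we may assume
$-1<\alpha<0$. Orthogonality of characters gives
\[
\int_{|f(x)|\le q^{-m}}\phi(x)|dx|
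=q^{-m}\int_{|y|\le q^m}E_{\phi,f}(y)|dy|\ll q^{m\alpha}.
\]
Since $f$ has a zero of order $j$ at $\pi^{-j}$, the left side is at
least $c_jq^{-m/j}$ for large $m$, with $c_j>0$. This is a contradiction
when $1/j<-\alpha$.

\section{Restricted analytic mappings}

If one only wants Theorem~\ref{thm:A}, Weierstrass preparation can take
the place of Section~\ref{sec:balls}, and no subanalytic geometry is
needed. Both steps of the following argument are classical.

\begin{proof}[Direct proof of Theorem~\ref{thm:A}]
After rescaling, $f$ has coefficients in $R$, so that
$|f(x+w)-f(x)-Df(x)w|\le|w|^2$ for $x,w\in R^n$. Write $y=\pi^{-m}u$
with $|u|=1$, where we may assume $m\geq1$, and put
$k=\lceil m/2\rceil$. Replace $x$ by $x+w$ in $E_f(y)$ and average over
$w\in\pi^kR^n$. This multiplies the integrand by the mean of the
character $w\mapsto\psi(y\cdot Df(x)w)$, which is zero unless
$|y\cdot\partial_if(x)|\le q^k$ for all $i$. Hence, for each $i$,
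\begin{equation}\label{eq:sub}
|E_f(y)|\le\mu\{x\in R^n\mid |u\cdot\partial_if(x)|\le q|y|^{-1/2}\}.
\end{equation}

By compactness it suffices to treat $u$ near a given $u_0$ with
$|u_0|=1$. As $u_0\cdot f$ is nonconstant, we can choose $i$ and
$\lambda\in K^\times$ such that, for all $u$ near $u_0$, the series
$g_u=\lambda\,u\cdot\partial_if$ have coefficients in $R$ and one and
the same nonzero reduction modulo $\pi$. The substitution
$x_j\mapsto x_j+x_n^{b^j}$ for $j<n$ preserves the measure on $R^n$. For
a large integer $b$, it turns this reduction into a constant multiple of
a monic polynomial in $x_n$, say of degree $d$. By Weierstrass
preparation in one variable, for fixed $x_1,\ldots,x_{n-1}$ we then have
$|g_u(x)|=|x_n-\theta_1|\cdots|x_n-\theta_d|$ with
$\theta_1,\ldots,\theta_d\in\overline K$. For $0<\eta<1$, the set where
$|g_u|\le\eta$ is therefore empty if $d=0$, and has measure at most
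$d\eta^{1/d}$ otherwise. Now \eqref{eq:sub} gives
$E_f(y)\ll|y|^{-1/(2\max\{d,1\})}$ for $u$ near $u_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCKL}
S.~Chambille, P.~Cubides Kovacsics, and E.~Leenknegt,
\emph{Exponential-constructible functions in $P$-minimal structures},
arXiv:1802.08508.

\bibitem{Chuba}
V.~N. Chubarikov, \emph{Multiple rational trigonometric sums and
multiple integrals}, Mat. Zametki \textbf{20} (1976), 61--68.

\bibitem{CPres}
R.~Cluckers, \emph{Presburger sets and $P$-minimal fields}, J. Symbolic
Logic \textbf{68} (2003), 153--162.

\bibitem{Ccell}
R.~Cluckers, \emph{Analytic $p$-adic cell decomposition and integrals},
Trans. Amer. Math. Soc. \textbf{356} (2004), 1489--1499.

\bibitem{Cexp}
R.~Cluckers, \emph{Multivariate Igusa theory: decay rates of exponential
sums}, Int. Math. Res. Not. (2004), no.~76, 4093--4108;
arXiv:math/0306351.

\bibitem{CCorput}
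R.~Cluckers, \emph{Analytic van der Corput lemma for $p$-adic and
$\mathbf F_q((t))$ oscillatory integrals, singular Fourier transforms,
and restriction theorems}, Expo. Math. \textbf{29} (2011), 371--386.

\bibitem{CM}
R.~Cluckers and D.~J. Miller, \emph{Bounding the decay of oscillatory
integrals with a constructible amplitude function and a globally
subanalytic phase function}, J. Fourier Anal. Appl. \textbf{22} (2016);
arXiv:1304.6102.

\bibitem{CKL}
P.~Cubides Kovacsics and E.~Leenknegt, \emph{Integration and cell
decomposition in $P$-minimal structures}, J. Symbolic Logic \textbf{81}
(2016); arXiv:1502.06467.

\bibitem{Denef}
J.~Denef, \emph{The rationality of the Poincar\'e series associated to
the $p$-adic points on a variety}, Invent. Math. \textbf{77} (1984),
1--23.

\bibitem{DvdD}
J.~Denef and L.~van den Dries, \emph{$p$-adic and real subanalytic
sets}, Ann. of Math. \textbf{128} (1988), 79--138.

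\bibitem{vdDHM}
L.~van den Dries, D.~Haskell, and D.~Macpherson, \emph{One-dimensional
$p$-adic subanalytic sets}, J. London Math. Soc. \textbf{59} (1999),
1--20.

\bibitem{GS}
S.~Ginsburg and E.~H. Spanier, \emph{Semigroups, Presburger formulas,
and languages}, Pacific J. Math. \textbf{16} (1966), 285--296.

\bibitem{GH1}
I.~Glazer and Y.~I. Hendel, \emph{On singularity properties of
convolutions of algebraic morphisms}, Selecta Math. \textbf{25} (2019);
arXiv:1801.02920.

\bibitem{GH2}
I.~Glazer and Y.~I. Hendel, \emph{On singularity properties of
convolutions of algebraic morphisms -- the general case}, with an
appendix joint with G.~Kozma, J. London Math. Soc. \textbf{103} (2021);
arXiv:1811.09838.

\bibitem{Heifetz}
D.~B. Heifetz, \emph{$p$-adic oscillatory integrals and wave front
sets}, Pacific J. Math. \textbf{116} (1985), 285--305.

\bibitem{Igusa}
J.~Igusa, \emph{Lectures on forms of higher degree}, Tata Institute
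Lectures on Mathematics and Physics, vol.~59, Springer-Verlag, 1978.

\bibitem{Lichtin}
B.~Lichtin, \emph{On a question of Igusa, II: uniform asymptotic bounds
for Fourier transforms in several variables}, Compositio Math.
\textbf{141} (2005).

\bibitem{Raibaut}
M.~Raibaut, \emph{Motivic wave front sets}, arXiv:1810.10567.

\bibitem{Tag}
H.~Taghinejad, \emph{Bounding the decay of $p$-adic oscillatory
integrals with a constructible amplitude function and a subanalytic
phase function}, Ph.D. thesis, McMaster University, 2016.

\end{thebibliography}

\end{document}
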